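\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}

\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\hlin}{h_{\mathrm{lin}}}
\newcommand{\hquad}{h_{\mathrm{quad}}}

\title{Values of Small Height along Orbits\\ and the lim inf Gap Conjecture}
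\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the number of times that a rational function takes a value of small height along an orbit. Let $\Phi$ be an \'etale endomorphism of a quasi-projective variety $X$ over $\Qbar$, let $x\in X(\Qbar)$, and let $f\colon X\dra\PP^1$. We show that on each residue class modulo a suitable integer, either $f(\Phi^n(x))$ is eventually a rational function of $n$, or it has logarithmic height at most $B$ for only $O(B\log^2N)$ integers $n\le N$. This is optimal up to the factor $\log^2N$. It follows that the $\liminf$ height gap conjecture of Bell, Ghioca and Satriano holds for \'etale maps with $O(\log^3N)$ exceptions up to $N$; the exceptional set was previously known to have density zero. We also prove a version of the counting theorem for arbitrary endomorphisms. For self-maps of semiabelian varieties, we prove the conjecture with no exceptions and with $n$ in place of $\log n$.
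\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be a self-map of a quasi-projective variety $X$ over $\Qbar$. We write $\Phi^n$ for its iterates and $\OO_\Phi(x)$ for the forward orbit of a point $x\in X(\Qbar)$. If $f\colon X\dra\PP^1$ is defined at each point of this orbit, we put
\[
a_n:=f(\Phi^n(x))\qquad (n\in\NN=\{0,1,2,\dots\}).
\]
We denote by $h$ the absolute logarithmic Weil height on $\PP^1(\Qbar)$, and we count the constant $\infty$ among the rational functions of one variable. Our main result bounds how often $h(a_n)$ is small.

\begin{theorem}
\label{thm:etale}
Let $X$ be a quasi-projective variety over $\Qbar$, let $\Phi\colon X\lra X$ be an \'etale endomorphism, let $x\in X(\Qbar)$, and let $f\colon X\dra\PP^1$ be defined along $\OO_\Phi(x)$. There are an integer $q\ge1$ and a constant $C$ such that each residue class $\cC\subseteq\NN$ modulo $q$ has one of the following properties.
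\begin{enumerate}[label=$(\arabic*)$]
\item\label{rat} There is a rational function $R$ over $\Qbar$ with $a_n=R(n)$ for all large $n\in\cC$.
\item\label{count} For all $N\ge3$ and $B\ge1$,
\[
\#\{n\in\cC: n\le N,\ h(a_n)\le B\}\le C\,B\,(\log N)^2.
\]
\end{enumerate}
\end{theorem}

The exponents in \ref{count} do not depend on $X$. For the map $u\mapsto2u$ on $\Gm$ and the sequence $a_n=2^n$, the count has order $B$ when $1\le B\le N$. So the bound is sharp apart from the factor $(\log N)^2$.

Theorem~\ref{thm:etale} is motivated by two results of Bell, Ghioca and Satriano \cite{BGS}. Their Theorem~1.1 states that if an orbit of an \'etale map meets every fiber of a morphism in a finite set, then these sets have bounded size. Together with Schanuel's theorem, this bounds the left side of \ref{count} by $e^{O(B)}$. Their Theorem~1.3 states that $\limsup h(a_n)/\log n>0$ for any endomorphism, provided that $(a_n)$ takes infinitely many values. They proposed the following strengthening and showed that it implies the Dynamical Mordell--Lang Conjecture over $\Qbar$.

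\begin{conjecture}[{\cite[Conjecture~1.6]{BGS}}]
\label{conj}
Suppose that $X$ is irreducible, that $x\in X(\Qbar)$ has a well-defined and Zariski dense orbit under $\Phi\colon X\dra X$, and that $f$ is non-constant. Then $\liminf_{n\to\infty}h(a_n)/\log n>0$.
\end{conjecture}

Bell, Hu and Satriano \cite{BHS} extended the $\limsup$ bound to rational self-maps. They also proved that, for some $c>0$, the inequality $h(a_n)>c\log n$ fails for only $o(N)$ integers $n\le N$. Earlier, for polynomial $\Phi$ and $f$ on $\mathbb{A}^d$, Dimitrov \cite{Dim} had shown that $\limsup\log h(a_n)/\log n\ge1/d$ unless $a_n$ is eventually polynomial on residue classes. For \'etale maps, we replace $o(N)$ by a power of $\log N$, and we obtain the best constant in front of $\log n$.

\begin{corollary}
\label{cor}
In the setting of Conjecture~\ref{conj}, let $\Phi$ be an \'etale endomorphism. Then there is a constant $c$ such that
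\[
\#\{1\le n\le N: h(a_n)<\log n-c\}=O\big((\log N)^3\big).
\]
If $a_n$ is not a rational function of $n$ on any infinite arithmetic progression, then for each $0<\theta<1$ we have $h(a_n)>n^\theta$ for all but $O(N^\theta(\log N)^2)$ integers $n\le N$.
\end{corollary}

For an endomorphism that may be ramified, we show that nearly all values of small height lie on the graph of a single rational function.

\begin{theorem}
\label{thm:general}
Let $\Phi$ be any endomorphism of a quasi-projective variety $X$ over $\Qbar$, let $f\colon X\lra\PP^1$ be a morphism, and let $x\in X(\Qbar)$. There are an integer $q\ge1$ and constants $C,\kappa$ with the following property. For every residue class $\cC$ modulo $q$ and all $N\ge3$, $B\ge1$, there is a rational function $R$ over $\Qbar$ of degree at most $CB$ such that
\[
\#\{n\in\cC: n\le N,\ h(a_n)\le B,\ a_n\ne R(n)\}\le C\,B\,(\log N)^\kappa.
\]
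\end{theorem}

For morphisms $f$, this strengthens \cite[Theorem~1.3]{BGS}. Indeed, suppose that $h(a_n)=O(n^\theta)$ with $0<\theta<1$, and take $B$ of order $N^\theta$. The functions $R$ obtained for $N$ and $N+1$ have degree $o(N)$ and agree at $N/q-o(N)$ points, so they coincide for large $N$. Thus $a_n=R(n)$ on $\cC$ outside a set of density zero. By \cite[Corollary~1.5]{BGT15}, applied to $X\times\mathbb{A}^1$, the solutions of this equation form a finite union of arithmetic progressions and a set of density zero. Hence $a_n=R(n)$ for all large $n\in\cC$. So either $(a_n)$ is eventually periodic, or $\limsup h(a_n)/\log n\ge1$.

Our last result removes the exceptional set in the setting of the classical Mordell--Lang problem.

\begin{theorem}
\label{thm:semiabelian}
Let $X$ be a semiabelian variety over $\Qbar$, let $\Phi\colon X\lra X$ be a morphism of varieties, and let $x\in X(\Qbar)$ have Zariski dense orbit. Then every non-constant $f\colon X\dra\PP^1$ is defined at $\Phi^n(x)$ for all large $n$, and
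\[
\liminf_{n\to\infty}\frac{h(f(\Phi^n(x)))}{n}>0.
\]
In particular, Conjecture~\ref{conj} holds for such maps.
\end{theorem}

The example $a_n=2^n$ shows that this rate is optimal. We do not prove Conjecture~\ref{conj} without exceptions for all \'etale maps. Already for linear maps it gives a rate of growth for linear recurrence sequences which, as far as we know, has only been obtained through the Subspace Theorem.

The proofs of Theorems~\ref{thm:etale} and~\ref{thm:general} begin, as in \cite{BGS}, by interpolating the orbit with a $p$-adic analytic arc. Our Lemma~\ref{l:arc} is a variant of the results of \cite{BGT10}, \cite{Poo} and \cite[Section~11.11]{BGT16}. We then put the points $(n,a_n)$ of small height on an algebraic curve. This is a $p$-adic form of a standard step in counting rational values of transcendental functions \cite{BP,Sur,Mas}; Siegel's lemma is also applied to orbits in \cite{Dim}. The main task is to bound the number of points on the curve. For Theorem~\ref{thm:etale}, we look at the first term of the sequence that does not lie on it. The preceding terms are roots of polynomials of controlled height, so the dynamics bounds the height of this term, and Liouville's inequality then bounds the number of points. Theorem~\ref{thm:semiabelian} is proved differently, by applying a deep theorem of R\'emond \cite{Rem} to the graph of $f$. For tori, related height inequalities are due to Corvaja and Zannier \cite{CZ05} and to Levin \cite{Lev}. Values of rational functions on finitely generated subgroups of semiabelian varieties are also studied in \cite{CZ26}.

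\section{Proofs of the main results}

We first fix some notation. For an odd prime $p$, put $\rho:=p^{1/4}$ and let $\cA$ be the ring of series $E=\sum c_kz^k\in\QQ_p[[z]]$ with $|c_k|_p\rho^k\to0$. It carries the multiplicative norms
\[
\|E\|:=\max_k|c_k|_p\qquad\text{and}\qquad\|E\|_\rho:=\max_k|c_k|_p\,\rho^k,
\]
the first of which is the Gauss norm. Both are preserved by the automorphism $\sigma\colon E(z)\mapsto E(z+1)$, and $|E(\beta)|_p\le\|E\|\le\|E\|_\rho$ for $\beta\in\ZZ_p$. By Strassman's theorem, a nonzero element of $\cA$ has finitely many zeros in $\ZZ_p$.

Liouville's inequality states that a nonzero algebraic number $\alpha\in\Qbar_p$ satisfies
\begin{equation}
\label{eq:liouville}
\log|\alpha|_p\ge-[\QQ(\alpha):\QQ]\,h(\alpha).
\end{equation}
Let $\ell(Q)$ denote the sum of the absolute values of the coefficients of an integer polynomial $Q$. For nonzero $Q\in\ZZ[y]$ and $b\in\Qbar$ we have
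\begin{equation}
\label{eq:heights}
h(Q(b))\le\log\ell(Q)+\deg(Q)\,h(b),\qquad\text{and}\qquad h(b)\le\log\ell(Q)\ \text{ if }Q(b)=0.
\end{equation}
We also need the following form of the Schwarz lemma.

\begin{lemma}
\label{l:schwarz}
Let $E\in\cA$, $N\ge1$ and $\varepsilon\ge0$. If $|E(n_i)|_p\le\varepsilon$ for $m$ distinct integers $n_i\in[0,N]$, then $\|E\|\le\max\{\rho^{-m}\|E\|_\rho,\ \varepsilon N^m\}$.
\end{lemma}

\begin{proof}
For $\beta\in\ZZ_p$, the series $(E(z)-E(\beta))/(z-\beta)$ lies in $\cA$ and has $\rho$-norm at most $\rho^{-1}\|E\|_\rho$. Repeating this division gives $E=Q\prod_i(z-n_i)+I$, where $\|Q\|_\rho\le\rho^{-m}\|E\|_\rho$ and $I$ is a polynomial of degree less than $m$. Since $|n_i-n_j|_p\ge1/N$ for $i\neq j$, Lagrange's formula gives $\|I\|\le\varepsilon N^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:etale}]
The next three lemmas will also serve for Theorem~\ref{thm:general}. We refer to the hypotheses of Theorem~\ref{thm:etale} as the \emph{\'etale case}, and to those of Theorem~\ref{thm:general} as the \emph{general case}.

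\begin{lemma}
\label{l:arc}
There are an odd prime $p$, a number field $K$ embedded in $\QQ_p$, and an integer $q\ge1$ such that every residue class modulo $q$ contains an $r\in\NN$ with the following property. After replacing $f$ by $1/f$ if necessary, the numbers $b_n:=a_{r+qn}$ lie in $K$, and there are $F,G\in\cA$ of $\rho$-norm at most $1$, with $G\neq0$ and with no common zero in $\ZZ_p$, such that $H:=F/G$ satisfies:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{fg} the field $K(H,\sigma H,\sigma^2H,\dots)$ is finitely generated over $K$;
\item in the \'etale case, $G(n)\ne0$ and $b_n=H(n)$ for all $n\in\NN$;
\item in the general case, $G=1$ and $|b_n-H(n)|_p\le p^{-n}$ for all $n\in\NN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be a number field over which all the data are defined. Take a large prime $p$ that splits completely in $K$, embed $K$ in $\QQ_p$, and put $\fo:=K\cap\ZZ_p$. By spreading out, $X$ has a model $\cX$ of finite type over $\fo$ to which $x$ and $\Phi$ extend. We may assume that $\Phi$ is \'etale on $\cX$ in the \'etale case, and that $f$ extends to a morphism $\cX\lra\PP^1_\fo$ in the general case.

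The reduction of the orbit eventually runs through a cycle in $\cX(\mathbb{F}_p)$. For a point $\overline{x}$ of this cycle, let $(O,\fm)$ be the local ring of $\cX$ at $\overline{x}$. The set $\fm/\fm^2$ is finite. So we can choose a multiple $q$ of the length of the cycle such that, for each $\overline{x}$, the endomorphism $\tau:=(\Phi^q)^*$ of $O$ is idempotent on $\fm/\fm^2$. Then $\tau^2$ and $\tau$ agree on the graded ring $\bigoplus\fm^k/\fm^{k+1}$, and hence
\[
\tau^k(\tau-1)^kO\subseteq\fm^k\qquad(k\ge0).
\]
In the \'etale case $\tau(\fm)$ generates $\fm$. The idempotent is then the identity, and $(\tau-1)^kO\subseteq\fm^k$.

Fix $r$ in the given class such that $\Phi^r(x)$ reduces to a point $\overline{x}$ of the cycle. For $g\in O$, put $u_n:=g(\Phi^{r+qn}(x))\in\fo$, and let $\Delta$ be the forward difference operator. We have shown that $\Delta^ku_n\in p^k\ZZ_p$ for $n\ge k$. By Newton's formula, $u_{k+j}\equiv\sum_{i<k}\binom{j}{i}\Delta^iu_k\pmod{p^k}$ for $j\geq 0$. So $(u_n)_{n\ge k}$ is periodic modulo $p^k$, with period a power of $p$. Therefore the limits $v_n:=\lim_{j\to\infty}u_{n+p^j}$ exist, and for all $n,k\ge0$,
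\[
v_n\equiv u_n\pmod{p^n}\qquad\text{and}\qquad\Delta^kv_n\in p^k\ZZ_p.
\]
In the \'etale case the periodicity holds from $n=0$ on, so $v_n=u_n$. Since $\|\binom{z}{k}\|_\rho=\rho^k/|k!|_p\le p^{3k/4}$, the series
\[
H_g(z):=\sum_{k\ge0}\Delta^kv_0\binom{z}{k}
\]
defines an element of $\cA$ with $\|H_g\|_\rho\le1$ and $H_g(n)=v_n$. By Strassman's theorem, $g\mapsto H_g$ is a homomorphism of $\fo$-algebras and $H_{\tau g}=\sigma H_g$. The fraction field of its image is finitely generated over $K$ and stable under $\sigma$. So \ref{fg} holds for every element $H$ of that field.

In the general case one of $f$ and $1/f$ lies in $O$. We may assume that it is $f$, and we take $F=H_f$ and $G=1$.

In the \'etale case we may assume that $a_r\ne\infty$. Let $\mathcal{U}$ be an affine open neighborhood of $\overline{x}$ in $\cX$; it contains all the points $\Phi^{r+qn}(x)$. Choose regular functions $g_0,g_1$ on $\mathcal{U}$ such that $g_0(\Phi^r(x))\ne0$ and $f=g_1/g_0$ on the part of $\mathcal{U}_K$ where $g_0\ne0$. Take $F=H_{g_1}$ and $G=H_{g_0}$. Since $G(0)\neq0$, the series $G$ has finitely many zeros in $\ZZ_p$. After increasing $r$ within its class, and shifting $F$ and $G$ accordingly, none of them lies in $\NN$. Finally we cancel the common factors $z-\beta$ of $F$ and $G$ with $\beta\in\ZZ_p$, which does not increase their $\rho$-norms.
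\end{proof}

From now on we fix one residue class and work with the sequence $(b_n)$. It is enough to prove Theorems~\ref{thm:etale} and~\ref{thm:general} for this sequence, with $q=1$. By \ref{fg}, there are an integer $k\ge1$ and polynomials $U,V\in\OO_K[Y_0,\dots,Y_{k-1}]$ such that
\begin{equation}
\label{eq:recurrence}
\sigma^kH\cdot U(H,\dots,\sigma^{k-1}H)=V(H,\dots,\sigma^{k-1}H),\qquad U(H,\dots,\sigma^{k-1}H)\ne0.
\end{equation}
It is classical that algebraic solutions of such an equation are rational (compare \cite[Chapter~1]{vdPS}).

\begin{lemma}
\label{l:rational}
Let $\Omega\supseteq K(z)$ be a field with a $K$-endomorphism $\sigma$ such that $\sigma z=z+1$. If $\eta\in\Omega$ is algebraic over $K(z)$ and $\sigma^k\eta\in K(z,\eta,\dots,\sigma^{k-1}\eta)$, then $\eta\in K'(z)$ for a finite extension $K'\subset\Omega$ of $K$.
\end{lemma}

\begin{proof}
The field $M:=K(z,\eta,\dots,\sigma^{k-1}\eta)$ is finite over $K(z)$, and $\sigma M\subseteq M$. Comparing degrees over $K(z)$ gives $\sigma M=M$. The finite set of points of $\mathbb{A}^1$ over which $M$ ramifies is therefore stable under translation by $1$, so it is empty. By the Riemann--Hurwitz formula $M=K'(z)$, where $K'$ is the algebraic closure of $K$ in $M$.
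\end{proof}

Both theorems are trivial for $B>N$, so we may take $N\ge3$ and $1\le B\le N$ to be integers. Put
\[
L:=\lceil\log N\rceil,\qquad S:=\{0\le n\le N: h(b_n)\le B\},\qquad d:=[K:\QQ].
\]
Implied constants may depend on the data fixed above, but never on $N$, $B$ or $n$.

Let $P\in\ZZ[z,y]$ satisfy $\deg_zP\le D_1$ and $\deg_yP\le D_2$. Then $E:=G^{D_2}P(z,H)$ lies in $\cA$, and $\|E\|_\rho\le\rho^{D_1}$. For all $n\in\NN$ we have
\begin{align}
|P(n,b_n)|_p&\le\|E\|\exp\big(O(D_2(1+h(b_n)))\big)&&\text{in the \'etale case,}\label{eq:compare-etale}\\
|P(n,b_n)-E(n)|_p&\le p^{-n}&&\text{in the general case.}\label{eq:compare-general}
\end{align}
The second inequality holds because $b_n$ and $H(n)$ lie in $\ZZ_p$ and are congruent modulo $p^n$. For the first, note that $E(n)=G(n)^{D_2}P(n,b_n)$. The quantity $|G(n)|_p\max\{1,|b_n|_p\}=\max\{|F(n)|_p,|G(n)|_p\}$ is bounded away from zero by compactness of $\ZZ_p$, and $\log|b_n|_p\le d\,h(b_n)$.

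\begin{lemma}
\label{l:curve}
There is a polynomial $P\in\ZZ[z,y]$ with
\[
\deg_zP\ll B,\qquad\deg_yP\ll L,\qquad\log\ell(P)\ll BL,
\]
such that $P(n,y)\in\ZZ[y]$ is nonzero for every $n\in\NN$, and $P(n,b_n)=0$ for all but $O(BL^2)$ elements $n\in S$.
\end{lemma}

\begin{proof}
Let $w$ be a large integer; until it is fixed, implied constants do not depend on it. Put
\[
D_1:=2dwB,\qquad D_2:=wL,\qquad m:=w^2BL,\qquad S':=\{n\in S:n\ge2mL\}.
\]
If $\#S'<m$, we take $P=1$. Otherwise, choose $m$ elements of $S'$.

We use Siegel's lemma in the following form \cite[Theorem~2.9.19]{BG}. If $m$ linear forms over $K$ in $M\ge2dm$ variables have coefficient vectors of projective height at most $T$, then they have a common zero in $\ZZ^M\smallsetminus\{0\}$ whose entries have absolute value at most $\sqrt{M}e^T$. For $n\in S$, the vector $(n^ib_n^j)_{0\le i\le D_1,\,0\le j\le D_2}$ has more than $2dm$ entries and has height at most $D_1L+D_2B\ll wBL$. So there is a nonzero $P_1\in\ZZ[z,y]$, of bidegree at most $(D_1,D_2)$ and with $\log\ell(P_1)\ll wBL$, that vanishes at the $m$ chosen points $(n,b_n)$.

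Let $E:=G^{D_2}P_1(z,H)$. At the chosen integers, $E$ vanishes in the \'etale case and has absolute value at most $p^{-2mL}$ in the general case. Since $N\le p^L$, Lemma~\ref{l:schwarz} gives $\|E\|\le\rho^{D_1-m}$. By \eqref{eq:compare-etale} or \eqref{eq:compare-general}, every $n\in S'$ now satisfies
\[
|P_1(n,b_n)|_p\le\exp\big(-w^2BL\log\rho+O(wBL)\big).
\]
On the other hand, $h(P_1(n,b_n))\ll wBL$. We fix $w$ so large that \eqref{eq:liouville} forces $P_1(n,b_n)=0$ for all $n\in S'$.

Let $c(z)\in\ZZ[z]$ be the greatest common divisor of the coefficients of $P_1$ as a polynomial in $y$, and put $P:=P_1/c$. Then no $P(n,y)$ is the zero polynomial, and $P(n,b_n)=0$ for all but at most $D_1$ elements of $S'$. Comparing Mahler measures gives $\ell(P)\le2^{D_1+D_2}\ell(P_1)$. Since $\#(S\smallsetminus S')\le2mL\ll BL^2$, the lemma follows.
\end{proof}

We now restrict to the \'etale case. Suppose first that $H$ is algebraic over $K(z)$. By \eqref{eq:recurrence} and Lemma~\ref{l:rational}, we have $H\in K'(z)$ for a number field $K'\subset\operatorname{Frac}\cA\subset\QQ_p((z))$. Necessarily $K'\subset\QQ_p$. Embedding $K'$ in $\Qbar$ over $K$, we obtain alternative \ref{rat}.

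Suppose next that $H$ is transcendental over $K(z)$. By \eqref{eq:recurrence}, for all but finitely many $n$ we have $U(b_n,\dots,b_{n+k-1})\ne0$ and $b_{n+k}=(V/U)(b_n,\dots,b_{n+k-1})$. So there is a constant $\lambda$ such that
\begin{equation}
\label{eq:step}
h(b_n)\le\lambda\max\{1,h(b_0),\dots,h(b_{n-1})\}\qquad\text{for all }n\in\NN.
\end{equation}
Let $P$ be given by Lemma~\ref{l:curve}, and put $E:=G^{\deg_yP}P(z,H)$. This is a nonzero element of $\cA$, and its zeros in $\NN$ are exactly the $n$ with $P(n,b_n)=0$. Let $Z<\infty$ be their number. Since $\#S\le Z+O(BL^2)$, it remains to show that $Z\ll BL^2$. Lemma~\ref{l:schwarz}, applied with $\varepsilon=0$ to an interval containing these zeros, gives
\begin{equation}
\label{eq:upper}
\log\|E\|\le-Z\log\rho+O(B).
\end{equation}

For a lower bound, let $\nu\in\NN$ be minimal with $P(\nu,b_\nu)\ne0$, so that $\nu\le Z$. Put $T:=B(L+\log(2+Z))$. Then $\log\ell(P(n,y))\ll T$ for all $n\le\nu$. For $n<\nu$, the number $b_n$ is a root of the nonzero polynomial $P(n,y)$, and so $h(b_n)\ll T$ by \eqref{eq:heights}. Now \eqref{eq:step} gives $h(b_\nu)\ll T$, and \eqref{eq:heights} gives $h(P(\nu,b_\nu))\ll LT$. Applying \eqref{eq:liouville} and \eqref{eq:compare-etale} at $n=\nu$, we find that $\log\|E\|\ge-O(LT)$. Together with \eqref{eq:upper}, this yields
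\[
Z\ll BL\big(L+\log(2+Z)\big).
\]
Since $\log(2+Z)\ll1+\sqrt{Z}$, we first get $Z\ll B^2L^2$. As $B\le N$, this gives $\log(2+Z)\ll L$, and then $Z\ll BL^2$. This proves alternative \ref{count}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For any $q\ge1$, one of the sets $\OO_{\Phi^q}(\Phi^r(x))$ with $0\le r<q$ is Zariski dense, because $X$ is irreducible. Since $\Phi$ is dominant, these sets are then dense for all $r\in\NN$. So in alternative \ref{rat} the function $R$ is non-constant, and $h(a_n)=\deg(R)\log n+O(1)$ on that class. On the other classes we apply \ref{count} with $B=\log N$. For the second assertion, \ref{rat} does not occur and we take $B=N^\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We keep the notation above and work in the general case, so that $H\in\cA$ and $\|H\|_\rho\le 1$. The early terms of $(b_n)$ need not be close to the arc, and the preceding argument does not apply. We show instead that if the curve $P=0$ of Lemma~\ref{l:curve} contains many of our points, then one of its branches solves \eqref{eq:recurrence} exactly.

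Let $t$ be a large integer, to be chosen independently of $N$ and $B$; implied constants do not depend on it. Put
\[
m:=tBL^{k+3},\qquad S'':=\{n\in S:n\ge2mL,\ P(n,b_n)=0\}.
\]
Then $\#(S\smallsetminus S'')\ll tBL^{k+4}$. We will prove the theorem with $\kappa=k+4$. If $\#S''<m$, we may take $R=0$, so assume that $\#S''\ge m$. By \eqref{eq:compare-general} and Lemma~\ref{l:schwarz},
\[
\|P(z,H)\|\le\rho^{O(B)-m}.
\]
Write $P=\sum_{i=0}^DA_i(z)y^i$ with $A:=A_D\ne0$. We have $1\le D\ll L$ and $\|A\|\ge1/\ell(P)$.

Let $\Omega$ be an algebraic closure of the completion of $\operatorname{Frac}\cA$ for the Gauss norm. The norm extends uniquely to $\Omega$, and so $\sigma$ extends to an isometric automorphism of $\Omega$. Factor $P$ into linear factors in $y$ over $\Omega$. For large $t$ we find a root $\eta$ with
\begin{equation}
\label{eq:close}
\|H-\eta\|\le\varepsilon:=\exp\big(-c_1tBL^{k+2}\big),
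\end{equation}
where $c_1>0$ does not depend on $t$, $N$ or $B$.

\begin{lemma}
\label{l:exact}
If $t$ is large enough, then $\eta\in K'(z)$ for a finite extension $K'\subset\Omega$ of $K$.
\end{lemma}

\begin{proof}
Put $\eta_j:=\sigma^j\eta$ and $\omega:=\eta_kU(\eta_0,\dots,\eta_{k-1})-V(\eta_0,\dots,\eta_{k-1})$. We have $\|\sigma^jH\|\le1$ and $\|\eta_j-\sigma^jH\|\le\varepsilon$. So \eqref{eq:recurrence} shows that $\|\omega\|\le\varepsilon$, and that $U(\eta_0,\dots,\eta_{k-1})\ne0$ for large $t$. By Lemma~\ref{l:rational}, it suffices to prove that $\omega=0$.

The element $A(z+j)\eta_j$ is a root of $\widetilde{P}(z+j,Y)$, where
\[
\widetilde{P}(z,Y):=Y^D+\sum_{i<D}A_i(z)A(z)^{D-1-i}\,Y^i\in\ZZ[z,Y].
\]
For $z_0\in\mathbb{C}$, every complex root $Y_0$ of $\widetilde{P}(z_0,Y)$ satisfies
\begin{equation}
\label{eq:roots}
|Y_0|\le2\max_i|A_i(z_0)|.
\end{equation}
Let $s$ be the total degree of $Y_kU-V$, and put $\xi:=\omega\prod_{j=0}^kA(z+j)^s$. Then $\xi$ is the value of a fixed polynomial over $\OO_K$ at the elements $A(z+j)$ and $A(z+j)\eta_j$, $0\le j\le k$. So $\xi$ is integral over $\ZZ[z]$, it has degree at most $dD^{k+1}$ over $\QQ(z)$, and $\|\xi\|\le\varepsilon$.

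Suppose that $\xi\ne0$, and let $\psi\in\ZZ[z]\smallsetminus\{0\}$ be the product of its conjugates over $\QQ(z)$. These conjugates are integral over $\ZZ[z]$, so they have norm at most $1$. Hence $\|\psi\|\le\varepsilon$.

Now let $z_0\in\mathbb{C}$ with $|z_0|=1$. Extend $z\mapsto z_0$ to a homomorphism from the integral closure of $\ZZ[z]$ in $\Omega$ to $\mathbb{C}$. We have $|A_i(z_0+j)|\le e^{O(BL)}$ for $0\le j\le k$. By \eqref{eq:roots}, the image of each conjugate of $\xi$ has absolute value at most $e^{O(BL)}$. Thus $|\psi(z_0)|\le\exp(O(BL^{k+2}))$, and by Cauchy's inequality the coefficients of $\psi$ obey the same bound. They are integers, not all zero, so $\|\psi\|\ge\exp(-O(BL^{k+2}))$. For large $t$ this contradicts $\|\psi\|\le\varepsilon$.
\end{proof}

By Gauss's lemma, the rational function $\eta$ has degree at most $\deg_zP\ll B$. The element $Q:=A\eta$ of $K'(z)$ is integral over $\ZZ[z]$, so it is a polynomial. The compositum $K'\QQ_p$ is a finite extension of $\QQ_p$, and the norm of $\Omega$ restricts to the Gauss norm on $K'\QQ_p\otimes_{\QQ_p}\cA$. So \eqref{eq:close} gives $|A(n)H(n)-Q(n)|_p\le\varepsilon$ for all $n\in\NN$. For $n\in S''$ it follows that
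\[
|A(n)b_n-Q(n)|_p\le\max\{\varepsilon,p^{-2mL}\}.
\]
The number $Q(n)$ is a root of the monic polynomial $\widetilde{P}(n,Y)\in\ZZ[Y]$, and $n\le N$. By \eqref{eq:roots}, the algebraic number $A(n)b_n-Q(n)$ has height $O(BL)$, and its degree is at most $dD\ll L$. For large $t$, inequality \eqref{eq:liouville} forces it to vanish. Hence $b_n=\eta(n)$ for all $n\in S''$ apart from the $O(B)$ zeros of $A$. We take for $R$ the image of $\eta$ under a $K$-embedding of $K'$ in $\Qbar$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semiabelian}]
We first recall the results that we need. Let $J$ be a semiabelian variety over $\Qbar$, written additively, with maximal torus $T$. It carries a canonical height $\hat{h}=\hlin+\hquad$ (see \cite{Rem}). Here $\hquad$ is the pullback of the N\'eron--Tate height of a symmetric ample class on $J/T$. The function $\hlin$ is non-negative and subadditive, it satisfies $\hlin(nu)=|n|\hlin(u)$, and on $T$ it is comparable to the sum of the Weil heights of the coordinates. In particular, $\hat{h}(u\pm v)\le2\hat{h}(u)+2\hat{h}(v)$.

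For an irreducible closed subvariety $W\subseteq J$, let $Z_W$ be the union of the translates of positive-dimensional semiabelian subvarieties that lie in $W$. This set is closed, and $Z_W\ne W$ if $W$ has finite stabilizer \cite{Abr}. R\'emond \cite{Rem} proved the following theorem. \emph{For every subgroup $\Gamma\subset J(\Qbar)$ of finite rank there is an $\varepsilon>0$ such that only finitely many points of $(W\smallsetminus Z_W)(\Qbar)$ have the form $\gamma+\zeta$ with $\gamma\in\Gamma$ and $\hat{h}(\zeta)\le\varepsilon(1+\hat{h}(\gamma))$.}

Put $x_n:=\Phi^n(x)$. The map $\Phi$ is a group endomorphism $\varphi$ followed by a translation. It is dominant, so $\varphi$ is an isogeny and $\Phi$ is \'etale. For an \'etale map, the set of times at which an orbit visits a closed subset is a union of a finite set and finitely many arithmetic progressions \cite[Theorem~1.3]{BGT10}. As in the proof of Corollary~\ref{cor}, our orbit is dense along every infinite progression. Therefore
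\begin{equation}
\label{eq:generic}
\text{each proper closed subset of $X$ contains $x_n$ for only finitely many $n$.}
\end{equation}
In particular, for large $n$ the value $a_n=f(x_n)$ is defined and lies in $\Gm(\Qbar)$. Moreover, $x_{n+1}-x_n=\varphi^n(x_1-x_0)$ and $\varphi$ is integral over $\ZZ$. So $(x_n)$ satisfies a monic linear recurrence with integer coefficients.

Let $W_0\subset X\times\Gm$ be the closure of the graph of $f$. Let $\pi\colon X\times\Gm\lra J$ be the quotient by the identity component of the stabilizer of $W_0$. Then $W:=\pi(W_0)$ is closed and has finite stabilizer. Put
\[
\gamma_n:=\pi(x_n,1),\qquad\zeta_n:=\pi(0,a_n).
\]
The $\gamma_n$ generate a finitely generated group $\Gamma$. We have $\hat{h}(\zeta_n)\ll h(a_n)$, because $\pi$ maps $\Gm$ homomorphically into $T$. The rational map $u\mapsto\pi(u,f(u))$ from $X$ to $W$ is dominant. So by \eqref{eq:generic}, the point $\gamma_n+\zeta_n$ lies in $W\smallsetminus Z_W$ for all large $n$. By R\'emond's theorem, either this point lies in a fixed finite set, or $\hat{h}(\zeta_n)>\varepsilon(1+\hat{h}(\gamma_n))$. In both cases
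\begin{equation}
\label{eq:graph}
\hat{h}(\gamma_n)\ll1+h(a_n).
\end{equation}

It remains to show that $\hat{h}(\gamma_n)\gg n$ for large $n$. The function $|\gamma|:=\hlin(\gamma)+\hquad(\gamma)^{1/2}$ extends to a seminorm on $\Gamma\otimes\mathbb{R}$. It is a norm: $\hquad$ vanishes only on $(\Gamma\cap T)\otimes\mathbb{R}$, and there $\hlin$ is a norm by the $S$-unit theorem. Since $\hat{h}(\gamma)\ge|\gamma|-1$, it is enough to prove that $|\gamma_n|\gg n$.

The homomorphism $u\mapsto\pi(u,1)$ is nonzero. Otherwise $W_0$ would be invariant under translation by $X$, and $f$ would be constant. By \eqref{eq:generic}, the image of $\gamma_n$ in the lattice $\Gamma/\Gamma_{\mathrm{tors}}$ therefore takes each value only finitely often. Its coordinates are integer sequences that satisfy a monic linear recurrence over $\ZZ$.

Discard finitely many terms and split the rest into finitely many arithmetic progressions. We can arrange that on each progression the characteristic roots are nonzero, and that no root, or ratio of two roots, is a root of unity other than $1$. By Kronecker's theorem, each coordinate is then either a polynomial in $n$, or a non-degenerate recurrence sequence with a characteristic root of modulus greater than $1$. A sequence of the latter kind has absolute value at least $c_2^n$ for some $c_2>1$ and all large $n$, by the theorem of Evertse and van der Poorten--Schlickewei \cite[Theorem~2.3]{EPSW}. On each progression some coordinate is non-constant. Hence $|\gamma_n|\gg n$ for large $n$, and \eqref{eq:graph} completes the proof.
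\end{proof}

\end{document}
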